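\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\def\CN{{\cal N}}
\def\CR{{\cal R}}
\newcommand{\de}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\f}{\frac}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\large\textbf{Geometric Entropy and Deconfinement Transition\\ at Finite Coupling}}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The geometric entropy $S_G$ is known to jump at the deconfinement transition of $\CN=4$ super Yang-Mills theory at zero and at infinite coupling. We show that $S_G=-\beta(F+pV)$ in any quantum field theory on a sphere. At every 't Hooft coupling, $S_G/N^2$ therefore vanishes below $T_c$ and is strictly negative for $T_c<T<4T_c/3$, and its jump is exactly $-1/3$ times that of the thermal entropy. We obtain the leading string correction. We also find that the known free field result is not the weak coupling limit, and we compute the crossover between the two. Finally, we exhibit three dimensional conformal field theories in which $S_G$ is positive at high temperature. They are counterexamples to the conjectured sign $c_1\geq0$ in the thermal effective action.
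\end{abstract}

\section{Introduction}

Entanglement is a useful probe of confinement. In confining theories with a gravity dual, the entanglement entropy of a strip changes its behavior at a critical width \cite{NT,KKM}. A sharper test is the thermal transition of a large $N$ gauge theory on $S^3$, which can be studied both in the free theory \cite{Sund,AMMPR} and in supergravity \cite{Witten}.

For this purpose Fujita, Nishioka and Takayanagi \cite{FNT} introduced the geometric entropy $S_G$. It measures the response to a conical singularity which wraps the thermal circle and a great circle of $S^3$. They found that it is discontinuous at the transition of $\CN=4$ super Yang-Mills, using an orbifold of the free theory and an area formula in supergravity. Later work treated other surfaces \cite{Bah}, fundamental flavors \cite{FO}, subleading terms at high temperature \cite{ZG} and rotating BTZ black holes \cite{DFFH}. To our knowledge, all existing results for the four dimensional theory are at 't Hooft coupling $\lambda=0$ or $\lambda=\infty$. It has not been shown that $S_G$ is an order parameter in between, and no law for the size of its jump is known.

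The main purpose of this paper is to settle both points. We show that on $S^1\times S^{d-1}$, at any coupling, any $N$ and any chemical potentials for internal charges,
\be
S_G=-\beta\,(F+pV), \label{main}
\ee
where $F$ is the free energy, $p$ the pressure and $V$ the spatial volume. For the $\CN=4$ theory at large $N$ this implies that $S_G$ is an order parameter whatever the order of the transition. At zero chemical potential its jump obeys
\be
\mathrm{disc}\,S_G=-\f13\,\mathrm{disc}\,S_{\rm thermal} \label{law}
\ee
for every $\lambda>0$.

The supergravity result of \cite{FNT} satisfies (\ref{law}), but their free field result does not. We trace the difference to a scalar contact term, which disappears at any nonzero coupling. The true weak coupling jump is $3/2$ times the orbifold value. We compute the function which interpolates between the two answers, together with the Hagedorn temperature on the cone. We also ask whether $S_G$ must stay negative at high temperature. This turns out to be the conjecture $c_1\geq0$ of Allameh and Shaghoulian \cite{AS}, recently described as open in \cite{PB}, and we disprove it in three dimensions.

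Several of our tools are borrowed. The smoothing of the cone follows \cite{FS}. That the first derivative in the replica index is a stress tensor insertion is familiar from the ordinary entanglement entropy \cite{SS,HMS,Herzog}, and so is the contact term of a conformal scalar \cite{LW,LLPS,CMT}. The renormalization group flow at the tip of a cone, and the resulting difference between free and weakly coupled theories, were discovered in the $O(N)$ model by Metlitski, Fuertes and Sachdev \cite{MFS}.

This paper is organized as follows. In section two we derive (\ref{main}) and (\ref{law}) and apply them at strong coupling. Section three treats weak coupling. Section four concerns the sign of $S_G$ and Chern-Simons-matter theory, with details in appendix A. Section five contains our conclusion.

\section{Geometric Entropy at Any Coupling and AdS/CFT}

\subsection{Definition of Geometric Entropy}

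Consider a quantum field theory in $d\geq3$ dimensions on $S^1_\beta\times S^{d-1}$. The sphere has unit radius unless we say otherwise. We deform the metric to
\be
ds^2=d\tau^2+d\theta^2+\big[1+(k-1)u(\theta)\big]^2\sin^2\theta\,d\phi^2+\cos^2\theta\,d\Omega^2_{(d-3)}, \label{metric}
\ee
with $0\leq\theta\leq\pi/2$ and $\phi\sim\phi+2\pi$. The smooth function $u$ takes values in $[0,1]$, vanishes near $\theta=0$, and equals one for $\theta\geq\epsilon$. For $\theta\geq\epsilon$ this is the space of \cite{FNT}, whose angle has period $2\pi k$. As $\epsilon\to0$ it develops a conical singularity on the surface $\Sigma=S^1_\beta\times S^{d-3}$ at $\theta=0$.

Let $H_k$ be the Hamiltonian on this space, shifted so that its ground state has zero energy, and let $Q$ denote internal charges. We define
\be
Z(k)=\mathrm{Tr}\,e^{-\beta(H_k-\mu\cdot Q)},\qquad
S_G=\lim_{\epsilon\to0}\,(1-\de_k)\log Z(k)\big|_{k=1}. \label{def}
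\ee
The shift removes all terms of $\log Z(k)$ that are proportional to $\beta$ and insensitive to the state, including the local divergences. It is the subtraction of thermal AdS, or of the Casimir energy, made in \cite{FNT}, where the result is called $\Delta S_G$. Below we write $Z=Z(1)=e^{-\beta F}$ and $E=\langle H_1\rangle$.

\subsection{Exact Calculation of $S_G$}

Since (\ref{metric}) is smooth, we can use the definition of the stress tensor. For any static variation of the spatial metric,
\be
\delta\log Z=\f{\beta}{2}\int_{S^{d-1}}\sqrt g\,\langle T^{ij}\rangle\,\delta g_{ij},
\ee
where $\langle T^{ij}\rangle$ is the thermal expectation value minus the vacuum one. On the round sphere, $H_1$ and $Q$ commute with $SO(d)$. Hence $\langle T^{ij}\rangle$ is an invariant symmetric tensor, which forces $\langle T^{ij}\rangle=p\,g^{ij}$ with constant $p$. Using $\delta\sqrt g=\f12\sqrt g\,g^{ij}\delta g_{ij}$ we obtain
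\be
\delta\log Z=\beta p\,\delta V. \label{pdv}
\ee
Applied to a change of the radius, this identifies $p=-\de F/\de V$.

The volume of (\ref{metric}) satisfies $\de_kV=\int\sqrt g\,u$, which tends to $V$ as $\epsilon\to0$ for every profile $u$. Thus $\de_k\log Z=\beta pV$ at $k=1$, and (\ref{def}) becomes (\ref{main}). We have used neither conformal symmetry nor any expansion.

In a conformal theory the trace of the stress tensor does not depend on the state, so $pV=E/(d-1)$. Then
\be
S_G=\log Z-\f{\beta E}{d-1}=\f{1}{(d-1)\beta^{d-2}}\,\de_\beta\big(\beta^{d-1}\log Z\big), \label{cft}
\ee
where $\de_\beta$ is taken at fixed $\beta\mu$. At $\mu=0$ this is $-\beta E_C/(d-1)$, where $E_C=(d-1)(E+pV-TS)$ is the subextensive energy in Verlinde's entropy formula \cite{Verlinde}.

Since $\log Z$ decays exponentially at large $\beta$, we can invert (\ref{cft}):
\be
\log Z(\beta)=-\f{d-1}{\beta^{d-1}}\int_\beta^\infty db\;b^{d-2}S_G(b).
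\ee
Therefore the geometric entropy and the free energy, as functions of temperature, determine each other. Equation (\ref{pdv}) also says that the cone acts as a change of temperature,
\be
\log Z(k;\beta)=\log Z\Big(1;\,\beta\Big[1-\f{k-1}{d-1}\Big]\Big)+O\big((k-1)^2\big). \label{shift}
\ee

\subsection{$S_G$ as an Order Parameter}

Now take a four dimensional conformal gauge theory at large $N$, such as $SU(N)$ $\CN=4$ super Yang-Mills at fixed $\lambda=g_{YM}^2N$. We assume only that $f(\beta)=\lim N^{-2}\log Z$ exists, vanishes for $\beta\geq\beta_c$, and is positive for $\beta<\beta_c$. This is the usual meaning of deconfinement at $T_c=1/\beta_c$.

The function $\log Z$ is convex in $\beta$. Hence $f$ is convex, and $E/N^2$ converges to $e=-f'$ wherever $f$ is differentiable. For $\beta>\beta_c$ both $f$ and $e$ vanish, and so does $\lim S_G/N^2=f-\beta e/3$. For $\beta<\beta_c$, convexity gives
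\be
0<f(\beta)=\int_\beta^{\beta_c}e(b)\,db\leq(\beta_c-\beta)\,e(\beta).
\ee
In particular $e>0$ there, and
\be
-\f{\beta}{3}\,e\;<\;\lim_{N\to\infty}\f{S_G}{N^2}\;\leq\;-\Big(\f{4\beta}{3}-\beta_c\Big)e. \label{bound}
\ee
Thus $S_G/N^2$ is zero below $T_c$ and strictly negative throughout $T_c<T<\f43T_c$, at every coupling.

As $\beta\to\beta_c$ the two sides of (\ref{bound}) coincide. Denoting by disc the value just above $T_c$ minus the value just below, we find
\be
\mathrm{disc}\,S_G=-\f{\beta_c}{3}\,\mathrm{disc}\,E. \label{jump}
\ee
At $\mu=0$ this is (\ref{law}). So $S_G$ is discontinuous if and only if there is a latent heat. At a continuous transition with $f\simeq A(\beta_c-\beta)^s$ and $s>1$, (\ref{cft}) gives $S_G/N^2\simeq-\f13s\beta_cA(\beta_c-\beta)^{s-1}$.

There is also a version for nonconformal theories, such as pure Yang-Mills on a sphere of radius $R$. Along a first order line at $\mu=0$, continuity of $F$ gives $\mathrm{disc}\,S_{\rm thermal}\,dT_c+\mathrm{disc}\,p\;dV=0$. Inserting this in (\ref{main}),
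\be
\mathrm{disc}\,S_G=\f{1}{d-1}\,\f{d\log T_c}{d\log R}\;\mathrm{disc}\,S_{\rm thermal}.
\ee

\subsection{Independence of the Treatment of the Tip}

One may treat the singularity in another way, for instance by an orbifold. In $d=4$, two treatments that agree beyond a distance $\epsilon$ from $\Sigma$ differ at first order in $k-1$ by local terms
\be
(k-1)\sum_{\cal O}c_{\cal O}\,\epsilon^{\Delta_{\cal O}-2}\int_\Sigma{\cal O}.
\ee
The identity operator is removed by the shift of $H_k$, and operators with $\Delta_{\cal O}>2$ drop out as $\epsilon\to0$. In the $\CN=4$ theory we require the treatment to respect $SO(6)$, so that ${\cal O}$ is a singlet.

By the superconformal unitarity bounds \cite{DO}, a nontrivial singlet with $\Delta\leq2$ can only lie in a multiplet containing free fields or conserved higher spin currents. We use the standard fact that the $SU(N)$ theory has neither at $\lambda>0$. Hence all such treatments give (\ref{cft}) when $\lambda>0$. At $\lambda=0$ the Konishi operator has $\Delta=2$, and we return to this exception in section three.

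\subsection{Holographic Calculation with String Corrections}

The AdS$_5$ black hole with horizon radius $r$, in units of the AdS radius, has \cite{Witten}
\be
\beta=\f{2\pi r}{1+2r^2},\qquad F=\f{N^2}{4}r^2(1-r^2),\qquad E=\f{3N^2}{4}r^2(1+r^2). \label{bh}
\ee
Then (\ref{cft}) gives $S_G=-N^2\beta r^2/2$. With $G_N=\pi/2N^2$ this equals $-\pi\beta r^2/4G_N$, which is the area difference found in \cite{FNT}.

The agreement persists with three equal R-charges. For the Reissner-Nordstr\"om solution with charge parameter $q$, $F$ and $E/3$ change by $-N^2q^2/4r^2$ and $+N^2q^2/4r^2$ respectively \cite{CEJM}. Their sum is unchanged at fixed $r$, and so is the area divided by $\beta$.

Beyond supergravity the area formula no longer applies, but (\ref{cft}) does. Set $\eta=\zeta(3)\lambda^{-3/2}/8$. To first order in $\eta$, the $\alpha'^3$ term of the type IIB action \cite{GKT} changes the free energy of the neutral black hole to \cite{GL,Land}
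\be
F=\f{N^2}{4}\left[r^2(1-r^2)-15\eta\,\f{(1+r^2)^4}{r^4}\right], \label{Falpha}
\ee
where $r\geq1/\sqrt2$ is still defined in terms of $\beta$ by (\ref{bh}). We have
\be
S_G=-\f\beta3\,(4-T\de_T)F,\qquad T\de_T=\f{2r^2+1}{2r^2-1}\,r\de_r .
\ee
On the function $(1+r^2)^4/r^4$, the operator $4-T\de_T$ acts as multiplication by $8r^2/[(2r^2-1)(r^2+1)]$. Therefore
\be
S_G=-\f{N^2\beta r^2}{2}\left[1-20\eta\,\f{(1+r^2)^3}{r^4(2r^2-1)}\right]. \label{Salpha}
\ee

The free energy (\ref{Falpha}) vanishes at $r=1-120\eta$. There $\beta r^2=\f{2\pi}{3}(1-200\eta)$ and the bracket in (\ref{Salpha}) is $1-160\eta$. To this order we obtain
\be
\mathrm{disc}\,S_G=-\f{\pi N^2}{3}\left(1-\f{45\,\zeta(3)}{\lambda^{3/2}}\right),\qquad
S_G\;\xrightarrow{\beta\to0}\;-\f{\pi^2N^2}{2\beta}\left(1-\f{5\,\zeta(3)}{4\lambda^{3/2}}\right). \label{strong}
\ee

\section{Geometric Entropy in Weakly Coupled $\CN=4$ super Yang-Mills}

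We set $\mu=0$ and $x=e^{-\beta}$. On the orbifold with $k=1/n$, the free partition function is \cite{AMMPR,FNT}
\be
Z=\int[dU]\exp\sum_{m\geq1}\f{a_m}{m}\,\tr_{\rm adj}U^m,\qquad
a_m=z_s(x^m)+z_v(x^m)-(-1)^{m}z_f(x^m),
\ee
where
\be
z_s=\f{6x(1+x^n)}{(1-x)^2(1-x^n)},\quad
z_v=\f{2x^2(1+2x^{n-1}-x^n)}{(1-x)^2(1-x^n)},\quad
z_f=\f{16x^{1+n/2}}{(1-x)^2(1-x^n)}.
\ee
As in \cite{FNT}, these expressions are continued to real $n$.

\subsection{Contact Term in the Free Theory}

At $n=1$, direct differentiation gives
\begin{align}
x\de_xz_s&=\f{6x(1+4x+x^2)}{(1-x)^4},& \de_nz_s&=-\f{12\beta x^2}{(1-x)^4},\nonumber\\
x\de_xz_v&=\f{12x^2}{(1-x)^4},& \de_nz_v&=-\f{4\beta x^2}{(1-x)^4},\label{ders}\\
x\de_xz_f&=\f{24x^{3/2}(1+x)}{(1-x)^4},& \de_nz_f&=-\f{8\beta x^{3/2}(1+x)}{(1-x)^4}.\nonumber
\end{align}
Vectors and fermions obey $\de_nz=\f\beta3\de_\beta z$, as (\ref{shift}) requires. Scalars obey instead
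\be
\de_nz_s=\f\beta3\de_\beta z_s+\f{2\beta x}{(1-x)^2}.
\ee
So for all $\beta$ and $N$ the orbifold entropy is
\be
S_G^{\rm orb}=\log Z-\f{\beta E}{3}+C,\qquad
C=2\beta\sum_{m\geq1}\f{x^m}{(1-x^m)^2}\,\langle\tr_{\rm adj}U^m\rangle. \label{orb}
\ee

To interpret $C$, let $\Phi^2$ be the sum of squares of the canonically normalized scalars over flavor and color. This is the Konishi operator. Each scalar has $\omega^2$ modes of energy $\omega=1,2,\dots$ on a sphere of volume $2\pi^2$, so
\be
\langle\Phi^2\rangle=\f{3}{\pi^2}\sum_{m\geq1}\f{x^m}{(1-x^m)^2}\langle\tr_{\rm adj}U^m\rangle,\qquad C=\f\pi3\int_\Sigma\langle\Phi^2\rangle .
\ee
Let us add to the orbifold action a term on the singular surface,
\be
\delta I=\pi\nu\int_\Sigma\Phi^2 .
\ee
To first order in $k-1$ and $\nu$ we then have
\be
\log Z(k,\nu)=\log Z+(k-1)\f{\beta E}{3}+3(\nu_0-\nu)\,C,\qquad \nu_0\equiv\f{1-k}{3}. \label{first}
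\ee

The smoothed tip carries a curvature $\int d^2x\,\CR=4\pi(1-k)$. The conformal coupling $\CR\Phi^2/12$ therefore produces precisely $\nu=\nu_0$, and the last term in (\ref{first}) cancels. This verifies (\ref{cft}) in the free theory. The orbifold corresponds to the different choice $\nu=0$.

\subsection{Crossover at Small Coupling}

At nonzero $\lambda$ the coupling $\nu$ runs with the distance $\ell$ from the tip. Its beta function is a power series in $\lambda$, $\nu$ and $1-k$. Four facts fix this series through second order, without any new Feynman diagram.

First, at $k=1$ and $\nu=0$ there is no defect, so there are no terms that depend on $\lambda$ alone.

Second, at $\lambda=0$ the rotationally symmetric zero energy solution near the tip is $\Phi\propto1+\nu\log(\ell/\epsilon)$. The running coupling $\nu(\ell)=\de\log\Phi/\de\log\ell$ thus obeys $d\nu/d\log\ell=-\nu^2$ for every $k$. The only further terms of second order are $\lambda\nu$ and $\lambda(1-k)$.

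Third, the coefficient of $\lambda\nu$ is fixed by the Konishi dimension \cite{Konishi}
\be
\Delta_K=2+\gamma,\qquad\gamma=\f{3\lambda}{4\pi^2}+O(\lambda^2).
\ee

Fourth, to first order in $k-1$ the smoothed cone is a single insertion of $\int u\,T^\phi{}_\phi$. In a correlator of operators away from the tip, the integrand is bounded near the tip. The correlator therefore has a limit as $\epsilon\to0$, with no $\log\epsilon$ at any order in $\lambda$. So the smoothed cone is a fixed point to first order in $k-1$, and we saw that it lies at $\nu=\nu_0$. This fixes the coefficient of $\lambda(1-k)$.

Together these give
\be
\f{d\nu}{d\log\ell}=-\nu^2-\gamma\,(\nu-\nu_0)+(\text{third order}). \label{beta}
\ee
As a check, the argument applies equally to the $O(N)$ model. With $c=2\pi\nu$ and $\gamma$ the anomalous dimension of the squared field, (\ref{beta}) reproduces the diagrammatic beta function of \cite{MFS} near $k=1$.

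The fixed points are
\be
\nu_\pm=\f\gamma2\,(-1\pm w),\qquad w=\sqrt{1+\f{4\nu_0}{\gamma}}=\sqrt{1+\f{16\pi^2(1-k)}{9\lambda}}. \label{w}
\ee
They are real and distinct for $k<1+9\lambda/16\pi^2$, and we stay in this range. Every initial value above $\nu_-$ flows to $\nu_+$ at long distances. This includes both $\nu=0$ and $\nu=\nu_0$, so the orbifold and the smoothed cone have the same limit as $\epsilon\to0$.

We now take $\epsilon\to0$ first, and then $\lambda\to0$ with $w$ and $\beta$ fixed. In this limit $\nu_+$ and $1-k$ are both $O(\lambda)$. The $O(\lambda)$ correction present at $k=1$ cancels in $\log Z(k)-\log Z(1)$, so this difference is given by (\ref{first}) at $\nu=\nu_+$, up to $O(\lambda^2)$. Using $\nu_+/\nu_0=2/(w+1)$, we find the R\'enyi version of the geometric entropy:
\be
\f{1}{1-k}\log\f{Z(k)}{Z(1)^k}=\log Z-\f{\beta E}{3}+\f{w-1}{w+1}\,C+O(\lambda). \label{cross}
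\ee
The right-hand side is evaluated in the free theory, and at large $N$ we keep $\beta$ away from the transition.

The geometric entropy is the limit $k\to1$ at fixed $\lambda$. This means $w=1$, and the contact term disappears. The orbifold result (\ref{orb}) is recovered for $w\to\infty$, that is for $\lambda\ll1-k\ll1$. Hence the limits $\lambda\to0$ and $k\to1$ do not commute, and (\ref{cross}) describes the whole crossover.

\subsection{Analysis Near the Transition}

The free large $N$ theory deconfines when $a_1=1$, at $\beta_H=\log(7+4\sqrt3)$. At this point $\rho_1=\tr\,U/N$ jumps in modulus from $0$ to $1/2$, while the higher moments remain zero \cite{Sund,AMMPR}. There $x+1/x=14$, so (\ref{ders}) gives
\be
\f{x}{(1-x)^2}=\f1{12},\qquad-\de_\beta a_1=\f{108+12+96}{144}=\f32 . \label{values}
\ee
The energy $E=-N^2|\rho_1|^2\de_\beta a_1$ jumps by $3N^2/8$, and $C$ jumps by $\beta_HN^2/24$. From (\ref{jump}) and (\ref{orb}),
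\be
\mathrm{disc}\,S_G=-\f{\beta_H}{8}N^2,\qquad\mathrm{disc}\,S^{\rm orb}_G=-\f{\beta_H}{12}N^2 . \label{weak}
\ee

At small $\lambda>0$ the order of the transition depends on the sign of a three loop coefficient \cite{AMMPR}. Either the transition is of first order, or $|\rho_1|$ rises continuously to $1/2$ within a temperature window of width $O(\lambda^2)$. In both cases $S_G$ drops by the first value in (\ref{weak}), up to corrections that vanish with $\lambda$.

We can also find the Hagedorn temperature on the cone, which is where the mass term $1-a_1$ of $\rho_1$ vanishes. The derivation of (\ref{first}) holds at fixed $U$, and gives
\be
\delta a_1=\f{(1-k)\beta}{3}\,\de_\beta a_1+6\beta\,(\nu_0-\nu)\f{x}{(1-x)^2}.
\ee
With (\ref{values}), this shifts $\log T_H$ by $\f29(1-k)+\f13\nu$. To the same order we must add the one loop shift at $k=1$, which is $\lambda/8\pi^2=\gamma/6$ \cite{SV}. Setting $\nu=\nu_+$ we arrive at
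\be
T_H(k,\lambda)=\f1{\beta_H}\left[1+\f29(1-k)+\f{\lambda}{8\pi^2}\sqrt{1+\f{16\pi^2(1-k)}{9\lambda}}+O(\lambda^2)\right],
\ee
for $1-k=O(\lambda)$. The slope $d\log T_H/dk$ at $k=1$ is $-\f29-\f19=-\f13$, in agreement with (\ref{shift}). The free orbifold gives only $-\f29$.

\subsection{Analysis of High Temperature Limit}

At high temperature $U\to1$, and the free theory has \cite{FNT}
\be
\log Z\simeq N^2\left(\f{\pi^4}{3\beta^3}-\f{\pi^2}{2\beta}\right).
\ee
Taking $\lambda\to0$ before $\beta\to0$, (\ref{cft}) gives $S_G\simeq-\pi^2N^2/3\beta$. On the other hand $C\simeq2N^2\zeta(2)/\beta=\pi^2N^2/3\beta$. This explains why the orbifold entropy of \cite{FNT} vanishes at this order.

In \cite{FNT} a nonzero answer was obtained by a further subtraction, of the theory with periodic fermions. That subtraction has the same value as $C$ at this order. We see that it is not needed: the ratio $2/3$ between weak and strong coupling follows from the single definition (\ref{def}). The results are collected below.

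\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
 & free orbifold & $\lambda\to0^+$ & $\lambda\gg1$\\ \hline
$\mathrm{disc}\,S_G/N^2$ & $-\beta_H/12$ & $-\beta_H/8$ & $-\f\pi3\big(1-45\zeta(3)\lambda^{-3/2}\big)$\\
$\beta S_G/N^2$ as $\beta\to0$ & $0$ & $-\pi^2/3$ & $-\f{\pi^2}{2}\big(1-\f54\zeta(3)\lambda^{-3/2}\big)$
\end{tabular}
\end{center}

\section{Geometric Entropy in 3D Chern-Simons-Matter Theory}

The bound (\ref{bound}) makes $S_G$ negative just above the transition. In the examples above it is also negative at high temperature, and one may ask whether this is general. If a conformal theory is gapped after reduction on the thermal circle, its partition function has the expansion \cite{BLOS,AS}
\be
-\log Z=\int d^{d-1}x\sqrt g\left(-\f{c_0}{\beta^{d-1}}+\f{c_1\,\CR}{\beta^{d-3}}+\cdots\right).
\ee
On the unit sphere $\CR=(d-1)(d-2)$, and (\ref{cft}) gives
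\be
S_G\simeq-\f{2(d-2)V}{\beta^{d-3}}\;c_1 . \label{c1S}
\ee
It was conjectured in \cite{AS} that $c_1\geq0$. The three dimensional free scalar has the opposite sign, but it was excluded there because it is gapless at finite temperature. We now give gapped counterexamples.

Take $\CN=2$ $U(1)$ Chern-Simons theory at level $\kappa$, with an even number $N_f$ of chiral multiplets $(q_a,\psi_a)$ of charge one and no superpotential. It is unitary, and exactly superconformal at large $\kappa$ \cite{GY}. Omitting the gaugino terms, its Euclidean Lagrangian is
\begin{align}
{\cal L}={}&\f{i\kappa}{4\pi}\epsilon^{\mu\nu\rho}A_\mu\de_\nu A_\rho+|D_\mu q_a|^2+\Big(\f\CR8+\sigma^2\Big)|q_a|^2\nonumber\\
&+iD\Big(|q_a|^2-\f{\kappa\sigma}{2\pi}\Big)+\bar\psi_a(\gamma^\mu D_\mu+\sigma)\psi_a .
\end{align}
We take $N_f\to\infty$ at fixed $t=N_f/\kappa>0$. The vector multiplet is then frozen at a saddle point with $A=0$. The scalars have mass squared $m^2=\sigma^2+iD$, and the fermions have mass $\sigma$.

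Define
\be
L_B=-\log\Big(2\sinh\f{\beta m}{2}\Big),\qquad L_F=\log\Big(2\cosh\f{\beta\sigma}{2}\Big).
\ee
In appendix A we derive the saddle point equations
\be
\beta\sigma=tL_B,\qquad(\beta m)^2=t^2L_B\,(3L_B+2L_F), \label{gap}
\ee
and the curvature coefficient
\be
c_1=\f{N_f}{48\pi}\,(2L_F-L_B)+O(\log N_f). \label{c1}
\ee
We also check there that the saddle is stable and gapped.

Let $0<t\leq1/20$. If $L_B\leq0$, then (\ref{gap}) gives $(\beta m)^2\leq3t^2L_B^2$, while the definition of $L_B$ gives $|L_B|<\beta m/2$. These are incompatible, so $L_B>0$. As $\beta m$ increases from zero to the zero of $L_B$, the right-hand side of the second equation in (\ref{gap}) decreases from infinity to zero. Hence there is exactly one solution, and it has $m>0$.

Suppose that $L_B\leq3/2$. Then $\beta\sigma\leq0.075$ and $L_F<0.7$, so (\ref{gap}) gives $\beta m<0.15$. This implies $L_B>1.8$, a contradiction. Therefore $L_B>3/2$. It follows that $\beta m<e^{-3/2}<0.23$ and $\beta\sigma\leq\beta m/\sqrt3<0.14$, and so
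\be
2L_F\leq2\log2+\f{(\beta\sigma)^2}{4}<1.4<L_B .
\ee
We conclude that
\be
c_1<0\qquad\text{for }0<N_f/\kappa\leq1/20\text{ and sufficiently large }N_f .
\ee
This disproves the conjecture in $d=3$. By (\ref{c1S}), the geometric entropy of these theories tends to the positive constant $S_G\simeq\f{N_f}{6}(L_B-2L_F)$ at high temperature. For small $t$ it grows like $\f{N_f}{6}\log(1/t)$. The reason is that weak interactions give the scalars only a small thermal mass. Their negative contribution to $c_1$ is then logarithmically enhanced, although the theory is gapped.

\section{Conclusion}

We have shown that the geometric entropy on a thermal sphere equals $-\beta(F+pV)$. This extends the observation of \cite{FNT} from two extreme couplings to all couplings and fixes the jump in terms of the latent heat. It also shows that, for this surface and without rotation, $S_G$ contains exactly the information of the free energy of a conformal theory. New information first appears at second order in $k-1$. At weak coupling it is described by the crossover (\ref{cross}), which also accounts for the free orbifold result.

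Our arguments do not determine the order of the transition at intermediate coupling, and (\ref{bound}) does not depend on it. With angular velocities the stress tensor is no longer isotropic, so $S_G$ need not be fixed by thermodynamics in that case. Finally, our counterexample is special to three dimensions. The conjecture $c_1\geq0$ remains open for $d\geq4$, where (\ref{c1S}) turns it into a statement about the sign of the geometric entropy.

\appendix
\section{Computation of the large $N_f$ saddle point}

The coincident propagators on $S^1_\beta\times\mathbb R^2$, for periodic and antiperiodic fields, are
\begin{align}
G_B&=T\sum_{\omega\in2\pi T\mathbb Z}\int\f{d^2p}{(2\pi)^2}\f1{p^2+\omega^2+m^2}=\f{T}{2\pi}L_B,\nonumber\\
G_F&=T\sum_{\omega\in2\pi T(\mathbb Z+\frac12)}\int\f{d^2p}{(2\pi)^2}\f1{p^2+\omega^2+\sigma^2}=-\f{T}{2\pi}L_F .
\end{align}
We use dimensional regularization, which keeps the theory at its conformal point. The trivial holonomy minimizes both the bosonic and the fermionic one loop free energy. The free energy density per flavor is
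\be
f_B(m^2)+f_F(\sigma^2)-\f{(m^2-\sigma^2)\,\sigma}{2\pi t},\qquad f_B'=G_B,\quad f_F'=-G_F .
\ee
Varying $m^2$ and $\sigma$ gives $\sigma=2\pi tG_B$ and $m^2=3\sigma^2-4\pi t\sigma G_F$. These are the equations (\ref{gap}).

Next we examine fluctuations of momentum $P$. Let $\Pi_B(P)>0$ and $\Pi_F(P)>0$ be the one loop integrals of two scalar propagators, with mass $m$ and periodic frequencies, and with mass $\sigma$ and antiperiodic frequencies. The quadratic action per flavor is
\be
-\f12\Pi_B\,(\delta m^2)^2-\f{\delta m^2\,\delta\sigma}{2\pi t}
+\f12\Big[(P^2+4\sigma^2)\Pi_F-2G_F+\f{3\sigma}{\pi t}\Big](\delta\sigma)^2 .
\ee
The field $\delta m^2$ is integrated along the imaginary direction, which adds $1/(4\pi^2t^2\Pi_B)$ to the square bracket. Since $G_F<0$ and $\sigma>0$, every term of the resulting kernel is positive. So this sector has no unstable or massless mode.

The gauge field is odd under charge conjugation and does not mix with $\sigma$ or $D$. Its static component $A_\tau$ has a Debye mass. The remaining two dimensional gauge field has no local excitations. All fermions have frequencies of at least $\pi T$. The reduced theory is therefore gapped.

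Because the action is stationary, the term linear in the curvature can be evaluated on the flat saddle. The first heat kernel coefficient shows that $\mathrm{Tr}\log(-\nabla^2+M^2+\xi\CR)$ contains $(\xi-\f16)\,\beta G\int d^2x\sqrt g\,\CR$, where $G$ is the corresponding coincident propagator. A complex scalar has $\xi=\f18$. A two component Dirac fermion contributes with the opposite sign and has $\xi=\f14$, by the Lichnerowicz formula. At order $N_f$ we obtain
\be
c_1=N_f\,\beta\Big(-\f{G_B}{24}-\f{G_F}{12}\Big)=\f{N_f}{48\pi}\,(2L_F-L_B).
\ee
Fluctuations of the vector multiplet contribute at order $N_f^0$, apart from the two dimensional gauge field. Its coupling scales as $e^2\propto1/N_f$, and its partition function contains $e$ raised to the Euler number. This accounts for the $O(\log N_f)$ in (\ref{c1}).

We can check the coefficient directly on $S^2$. A complex scalar has momenta $(l+\f12)/R$ with degeneracy $2l+1$. A Dirac fermion has momenta $j/R$, $j\geq1$, with degeneracy $2j$ for both particles and antiparticles. By the Euler-Maclaurin formula, the $R^0$ terms of $\log Z$ are $L_B/6$ and $-L_F/3$. Their sum is $-8\pi c_1/N_f$, as it should be. The bosonic term also vanishes at $2\sinh(\beta m/2)=1$, which reproduces the known result $c_1=0$ for the critical $O(N)$ model at leading order in $N$ \cite{DPW,DK}.

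\end{document}
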